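\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Large Time Behavior for Degenerate PIDEs]{On the Large Time Behavior of Degenerate Integro-Differential Equations beyond the Strong Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fully nonlinear parabolic integro-differential equations of Bellman type whose local and nonlocal diffusions may both degenerate. Strong comparison fails for these equations, but we prove that one of its main consequences survives. If the Hamiltonian is strictly convex in the directions where the equation degenerates, then every bounded Lipschitz solution defined for all times is stationary. In the other directions the Hamiltonian may be nonconvex. For periodic coercive equations we deduce that every solution converges, after subtraction of a linear function of time, to a solution of the ergodic problem. The results cover Lipschitz coefficients with stable-like small jumps and, for smooth coefficients and uniformly convex Hamiltonians, arbitrary L\'evy measures.
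\end{abstract}

\maketitle

\noindent\textbf{Keywords:} degenerate integro-differential equations, large time behavior, Liouville property, strong maximum principle, viscosity solutions\medskip

\noindent\textbf{AMS Subject Classification:} 35R09, 35B40, 35B53, 35K65, 35D40

\section{Introduction}

Our subject is the behavior as $t\to\infty$ of viscosity solutions of
\begin{equation}\label{eq}
u_t+F[u]=0,\qquad
F[u]=\max_{a\in\mathcal A}\Big\{H^a(x,Du)-\tfrac12\tr\big(\sigma^a(x)\sigma^a(x)^TD^2u\big)-\J^a[x,t,u]\Big\},
\end{equation}
where $x\in\R^N$, $\mathcal A$ is a compact set of controls, and $\J^a$ is the L\'evy-It\^o operator
$$
\J^a[x,t,u]=\int\big(u(x+j^a(x,z),t)-u(x,t)-Du(x,t)\cdot j^a(x,z)1_B(z)\big)\mu(dz).
$$
Here $\mu$ is a measure on $\R^{N'}\setminus\{0\}$ with $\int\min(1,|z|^2)\mu(dz)<\infty$. We write $B_r$ for the ball of radius $r$ centered at the origin, and $B=B_1$. The matrices $\sigma^a$ and the jumps $j^a$ may vanish at some points, in some directions, or for some controls.

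When the data are periodic, one expects $u(x,t)+\bar c\,t$ to converge to a solution $v$ of the ergodic problem $F[v]=\bar c$. Once a uniform Lipschitz bound is known, convergence follows from a \emph{Liouville Property}.

\medskip\noindent
LP: \emph{every bounded solution of \eqref{eq} in $\R^N\times\R$ which is Lipschitz in $x$, uniformly in $t$, is independent of $t$.}
\medskip

Two mechanisms are known to produce this property. The first is the Strong Maximum Principle. If $u(x,t+h)-u(x,t)$ attains its maximum, strong comparison makes it constant at all earlier times, and the constant is zero because $u$ is bounded. For integro-differential equations the Strong Maximum and Comparison Principles were proved by Ciomaga \cite{C}. Up to a restriction of the integral to a cone, her nondegeneracy condition asks that
\begin{equation}\label{Q}
Q^a_\gamma(x,p)=\gamma\Big(|\sigma^a(x)^Tp|^2+\int_{B_{1/\gamma}}|p\cdot j^a(x,z)|^2\mu(dz)\Big)
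\end{equation}
tend to $+\infty$ with $\gamma$ for all $p\neq0$. The second mechanism is the strict convexity of the Hamiltonian. It acts in first order equations, where strong comparison fails.

We show that a single condition combines the two. \emph{The Liouville Property holds when $H^a(x,\cdot)+c\,Q^a_\gamma(x,\cdot)$ is strictly convex for each $c>0$ and all large $\gamma$}, provided the small jumps are stable-like or the solution is semiconcave (Theorem \ref{th:LP}). Periodicity is not needed for this. \emph{For periodic coercive equations, all solutions then converge} (Theorem \ref{th:LTB}). Three equations illustrate the range of the result:
\begin{gather}
u_t+\tfrac12|Du|^2-\mathcal I[u]=f(x),\label{m1}\\
u_t+|Du|^m-\lambda_{\min}(D^2u)=f(x),\qquad m>1,\label{m2}\\
u_t+(-\Delta_{x'})^{\beta/2}u+(|D_{x'}u|^2-1)^2+|D_{x''}u|^2=f(x',x''),\qquad 1<\beta<2.\label{m3}
\end{gather}
In \eqref{m1}, $\mathcal I$ is an arbitrary translation invariant L\'evy operator. In \eqref{m2} the diffusion is both degenerate and fully nonlinear. Equation \eqref{m3} is neither convex nor nondegenerate.

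The proof compares three values of the solution. A convex combination of two of them, with a small weight $w$, is made to touch the third, in such a way that the first two have different time derivatives. For first order equations this is the argument of Barles and Souganidis \cite{BS1}. There, strict convexity makes the gradients equal, and the equation then makes the time derivatives equal. In the presence of diffusion, equal gradients give no information on the second order and nonlocal terms. To reach these terms we multiply the three viscosity inequalities by slightly different factors, which amounts to running the three copies at different speeds. We also treat $w$ as an extra variable, penalized by an entropy. A change in the intensity of a jump is then absorbed by a change of $w$. The same variable produces the term $Q^a_\gamma$, in the way an exponential barrier does in the proof of the Strong Maximum Principle.

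For \emph{first order equations}, convergence was established by Namah and Roquejoffre \cite{NR}, Fathi \cite{Fa}, Barles and Souganidis \cite{BS1}, and Davini and Siconolfi \cite{DS}. The approach through the Strong Maximum Principle was developed in \cite{BS2} for \emph{uniformly parabolic equations}. Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI2} carried it over to \emph{mixed integro-differential equations}, using \cite{C} and the estimates of \cite{BCCI1}. The convergence results of \cite{BKLT,BLT} for nonlocal equations with coercive Hamiltonians also rest on a Strong Maximum Principle.

For \emph{degenerate local diffusions} there are two closely related works. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} proved convergence by the nonlinear adjoint method, for a linear diffusion with $C^2$ coefficients and a $C^2$ uniformly convex Hamiltonian. Ley and Nguyen \cite{LN} treated Bellman equations which at each point are either uniformly parabolic or of first order, with convexity assumptions only at points of the second kind. To our knowledge, convergence was open for general degenerate Bellman equations, even when $\mu=0$, and for degenerate nonlocal equations such as \eqref{m1}.

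The Liouville Property is proved in \S\ref{sec:LP}. In \S\ref{sec:LTB} we obtain estimates which are uniform in time and deduce the convergence theorem. Examples are discussed in \S\ref{sec:ex}. The Appendix contains the proof of a maximum principle for several semicontinuous functions.

\section{Liouville Property}\label{sec:LP}

Throughout, $\mathcal A$ is a compact metric space. The functions $H^a(x,p)$, $\sigma^a(x)$ and $j^a(x,z)$ are continuous in $(a,x,p)$ and Borel in $z$. All bounds are uniform in $a$, and we always assume the following.
\begin{itemize}
\item[$(A)$] $\sigma^a$ is bounded and Lipschitz, and so is $H^a$ on $\R^N\times B_R$ for each $R$. Moreover
$$|j^a(x,z)|\le C_0|z|,\qquad |j^a(x,z)-j^a(y,z)|\le\rho(z)|x-y|,$$
where $\rho(z)\le C_0|z|$ in $B$ and $\int_{B^c}\rho\,d\mu<\infty$.
\end{itemize}
The condition which replaces nondegeneracy is
\begin{itemize}
\item[$(N)$] For all $R,c>0$ there are $\gamma_0$ and a nondecreasing function $\psi\geq0$, positive on $(0,\infty)$, such that $\widetilde H=H^a(x,\cdot)+c\,Q^a_\gamma(x,\cdot)$ satisfies
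$$\frac{\widetilde H(p)+\widetilde H(q)}2-\widetilde H\Big(\frac{p+q}2\Big)\ge\psi(|p-q|)$$
for all $a$, $x$, $\gamma\ge\gamma_0$ and $|p|,|q|\le R$.
\end{itemize}
We say that the small jumps are \emph{stable-like} when
\begin{itemize}
\item[$(M)$] $j^a(x,\cdot)$ is $C_0$-Lipschitz in $B$ and, in polar coordinates $z=re$ in $B$,
$$\mu(dz)=k(r,e)\,r^{-1-\beta(e)}\,dr\,\Sigma(de).$$
Here $k$ and $\beta$ lie between positive constants, and $\Sigma$ is any finite measure on the sphere, possibly singular or zero.
\end{itemize}

We use the notion of solution of \cite{BI}, where equivalent definitions and stability results may be found.

\begin{definition}[Viscosity solutions]
A bounded usc function $u$ is a subsolution of \eqref{eq} if the following holds whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $(x,t)$. For all small $\delta>0$ we have $\phi_t+F\le0$ at $(x,t)$, where $F$ is computed with the derivatives of $\phi$, with the increments of $\phi$ for $|z|<\delta$, and with the increments of $u$ for $|z|\ge\delta$. Supersolutions are defined symmetrically. A solution is a continuous function which is both.
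\end{definition}

\subsection{Viscosity Inequalities with Different Speeds}

Let $u_1,\dots,u_{n-1}$ be subsolutions and $u_n$ a supersolution in $\R^N\times I$, with $I$ an open interval. Let $\pi_1,\dots,\pi_n$ be affine functions of a real variable $w$. Suppose that
$$W(x,t,w)=\sum_{i=1}^n\pi_i(w)\,u_i(x_i,t_i)-\phi(x,t,w)$$
has a local maximum at a point, again denoted by $(x,t,w)$, near which $\phi$ is $C^2$ and $\pi_1,\dots,\pi_{n-1}>0>\pi_n$. At this point define $p_i$ by $\pi_ip_i=D_{x_i}\phi$, and set
\begin{gather*}
\Delta_i(h)=u_i(x_i+h,t_i)-u_i(x_i,t_i),\qquad g_i(h)=\Delta_i(h)-p_i\cdot h,\\
\J_i^a=\int_Bg_i(j^a(x_i,z))\,\mu(dz)+\int_{B^c}\Delta_i(j^a(x_i,z))\,\mu(dz).
\end{gather*}
Since $\pi_ig_i(h)\le C|h|^2$, each $\pi_i\J_i^a$ is well defined in $[-\infty,\infty)$. For $h=(h_1,\dots,h_n)$ and $\omega\in\R$ let
$$\Theta(h,\omega)=\phi(x+h,t,w+\omega)-\phi(x,t,w)-\omega\phi_w(x,t,w)-\sum_i\pi_i(w+\omega)\,p_i\cdot h_i,$$
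and let $\Theta_2(h,\omega)=\lim_{r\to0}r^{-2}\Theta(rh,r\omega)$ be its quadratic part. Because $W_w=0$, the inequality $W(x+h,t,w+\omega)\le W(x,t,w)$ is equivalent to
\begin{equation}\label{max}
\sum_i\pi_i(w+\omega)\,g_i(h_i)\le\Theta(h,\omega).
\end{equation}
The next lemma is a variant of the nonlocal Jensen-Ishii lemmas of \cite{JK,BI}. It is proved in the Appendix. We denote the columns of $\sigma^a$ by $\sigma^a_l$.

\begin{lemma}\label{lem:JI}
There is $a\in\mathcal A$ such that, for all $\lambda_1,\dots,\lambda_n>0$ and all real numbers $\omega_l$,
\begin{equation}\label{JI}
\sum_i\lambda_i\phi_{t_i}+\sum_i\pi_i\lambda_iH^a(x_i,p_i)\le\sum_l\Theta_2(\xi^l,\omega_l)+\sum_i\pi_i\lambda_i\J_i^a,
\end{equation}
where $\xi^l_i=\sqrt{\lambda_i}\,\sigma^a_l(x_i)$. If $W$ depends on a single time variable $t_1=\dots=t_n$, the same holds with all $\lambda_i=1$ and with $\phi_t$ in place of the first sum.
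\end{lemma}

\subsection{Bounded Entire Solutions are Stationary}

\begin{theorem}[Liouville Property]\label{th:LP}
Assume $(A)$ and $(N)$. Let $u$ be a bounded solution of \eqref{eq} in $\R^N\times\R$ which is Lipschitz in $x$, uniformly in $t$. Suppose that either
\begin{itemize}
\item[(a)] $(M)$ holds, or
\item[(b)] $u(\cdot,t)-K|\cdot|^2$ is concave for some $K\geq0$ and all $t$.
\end{itemize}
Then $u$ does not depend on $t$.
\end{theorem}

\begin{proof}
Let $L$ be the Lipschitz constant of $u$ and let $U_0=\sup u-\inf u$. If the conclusion fails, there are $x_0,t_0,t_0'$ and $\eta>0$ such that
$$m_0:=u(x_0,t_0)-u(x_0,t_0')-\eta|t_0-t_0'|>0.$$
We take $\theta\in(0,1)$, to be fixed at the end, and then $\delta\in(0,1/2)$ with
\begin{equation}\label{delta}
\int_{B_\delta}|z|^2\mu(dz)\le\theta^2.
\end{equation}
Next, $\eps\in(0,\delta)$ is small in terms of $\theta$, and $\alpha>0$ is small in terms of $\eps$. Constants $C$ depend only on the data and on $u$. Constants $C_\theta$ may also depend on $\theta$ and $\delta$. Neither kind depends on $\eps$ or $\alpha$.
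\smallskip

1. \emph{The auxiliary function.} For $x=(x_1,x_2,x_3)$, $t=(t_1,t_2,t_3)$ and $0<w\le1/2$, put
\begin{gather*}
X=x_2-x_1,\qquad Y=(1-w)x_1+wx_2-x_3,\\
\varphi(x,w)=\frac{|Y|^2}{2\theta\eps w}+\frac{\theta w|X|^2}{2\eps},\qquad S(w)=\eps w(\log w-1)+(U_0+2)w.
\end{gather*}
Let $\chi\geq0$ be a smooth function on $\R^{N+3}$, equal to $0$ in $B_1$ and to $U_0+1$ outside $B_2$. Set $\chi_\alpha(x_3,t)=\chi(\alpha x_3,\alpha t)$ and
\begin{gather*}
W=(1-w)u(x_1,t_1)+w\,u(x_2,t_2)-u(x_3,t_3)-\phi,\\
\phi=\varphi(x,w)+S(w)+\eta|t_1-t_3|+\chi_\alpha(x_3,t).
\end{gather*}
Thus $\pi(w)=(1-w,w,-1)$.

We check that $W$ attains its supremum. Let $M_0$ be the maximum over $(y,t)$ of
$$u(y,t_1)-u(y,t_3)-\eta|t_1-t_3|-\chi_\alpha(y,t).$$
For small $\alpha$ we have $M_0\ge m_0$. Evaluate $W$ at a maximizer, with $x_1=x_2=x_3=y$ and $w$ small. Since $S'(0^+)=-\infty$, we get $\sup W>M_0$. On the set $\{W\ge0\}$ the quantities $\varphi$, $x_3$ and $t$ are bounded, because $-S\le\eps$. If $w\to0$ in this set, then $x_1-x_3=Y-wX\to0$, so that $\limsup W\le M_0$. Hence maximizing sequences stay in a compact subset of the domain. From now on $(x,t,w)$ is a maximum point.
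\smallskip

2. \emph{First order conditions.} Let $P=Y/(\theta\eps w)$ and $q=\theta X/(\eps(1-w))$. Then
$$p_1=P-wq,\qquad p_2=P+(1-w)q,\qquad p_3=P-D_{x_3}\chi_\alpha.$$
In particular $q=p_2-p_1$ and $P=(1-w)p_1+wp_2$. The Lipschitz bound gives $|p_i|\le L$, hence $|P|\le L$ and $|q|\le2L$. Therefore
\begin{equation}\label{d}
d:=|X|+\frac{|Y|}w\le\eps\Big(\frac{|q|}\theta+L\theta\Big),\qquad|x_1-x_3|\le wd,\qquad|x_2-x_3|\le d.
\end{equation}
The derivative $\varphi_w=P\cdot X-\theta\eps|P|^2/2+\theta|X|^2/(2\eps)$ satisfies $|\varphi_w|\le C_\theta\eps\le1$. From
$$0\le W_w=u(x_2,t_2)-u(x_1,t_1)-U_0-2-\eps\log w-\varphi_w$$
we obtain $w\le e^{-1/\eps}<1/4$. So $W_w=0$, and this gives $w\ge e^{-(2U_0+3)/\eps}$. Since the lower bound does not involve $\alpha$, we may choose $\alpha$ so that
\begin{equation}\label{alpha}
\alpha+\int_{B^c}\min(1,\alpha|z|)\,\mu(dz)\le\eps^2w.
\end{equation}
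If $t_1=t_3$, then $W\le Lwd+wU_0-S(w)\le C_\theta\eps<m_0$, which is impossible. Thus $\phi$ is smooth near the maximum point.

We shall denote by $\E$ any quantity whose absolute value is at most
$$C\theta\eps+C_\theta\,\eps\,(|q|+\eps).$$
By \eqref{d}, each of $d$, $(d+\eps^2)^2/(\theta\eps)$ and $\theta(d+\eps)^2/\eps$ is of this form.
\smallskip

3. \emph{The remainder $\Theta$.} For $h=(h_1,h_2,h_3)$ and $|\zeta|\le1/2$, write $w'=w(1+\zeta)$ and
$$h_X=h_2-h_1,\qquad h_Y=\frac{(1-w)h_1+wh_2-h_3}w.$$
When $(x,w)$ moves to $(x+h,w')$, the vector $Y$ becomes $Y'=Y+w\zeta X+\sum\pi_i(w')h_i$. Expanding the two terms of $\varphi$, we find
\begin{align*}
\varphi(x+h,w')-\varphi(x,w)-w\zeta\varphi_w
={}&P\cdot\sum_i\pi_i(w')h_i+w'(1-w)\,q\cdot h_X\\
&+\frac{|Y'-(1+\zeta)Y|^2}{2\theta\eps w'}+\frac{\theta w'|h_X|^2}{2\eps}.
\end{align*}
Subtracting $\sum\pi_i(w')p_i\cdot h_i$ and adding the contributions of $S$ and $\chi_\alpha$ gives
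\begin{align*}
\Theta(h,w\zeta)={}&-w\zeta\,q\cdot h_1+\frac{w^2\,|h_Y+\zeta(h_X+X-Y/w)|^2}{2\theta\eps w'}+\frac{\theta w'|h_X|^2}{2\eps}\\
&+\eps w\big((1+\zeta)\log(1+\zeta)-\zeta\big)+O(\alpha^2|h_3|^2).
\end{align*}
Since $d\le C_\theta\eps$, it follows that
\begin{equation}\label{Theta}
\frac{\Theta(h,w\zeta)}w\le-\zeta\,q\cdot h_1+\frac{2|h_Y|^2}{\theta\eps}+\frac{\theta|h_X|^2}\eps+C_\theta\zeta^2\Big(\eps+\frac{|h_X|^2}\eps\Big)+C\eps^2|h_3|^2.
\end{equation}
The same bound holds for $\Theta_2$, for all real $\zeta$ and without the term $\zeta^2|h_X|^2/\eps$.
\smallskip

4. \emph{Choice of the speeds.} Let $\varsigma$ be the sign of $t_1-t_3$. We apply Lemma \ref{lem:JI} with
$$\lambda_1=1+\varsigma\eps w,\qquad\lambda_2=1-\varsigma\eps(1-w),\qquad\lambda_3=1,$$
and drop the index $a$ which it provides. These speeds satisfy
\begin{equation}\label{speeds}
(1-w)\lambda_1+w\lambda_2=1,\qquad\text{that is,}\qquad\pi_i(w)\lambda_i=\pi_i(w\lambda_2)\ \text{ for all }i.
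\end{equation}
By \eqref{alpha}, the time derivatives contribute
\begin{equation}\label{time}
\frac1w\sum_i\lambda_i\phi_{t_i}=\eps\eta+\E.
\end{equation}
In the Hamiltonian terms, replacing each $x_i$ by $x_3$ and $p_3$ by $P$ costs at most $C(wd+\alpha)$. Replacing then each $\lambda_i$ by $1$ costs at most $\eps w|H(x_3,p_1)-H(x_3,p_2)|\le Cw\eps|q|$. Hence
\begin{equation}\label{ham}
\frac1w\sum_i\pi_i\lambda_iH(x_i,p_i)=\frac{(1-w)H(x_3,p_1)+wH(x_3,p_2)-H(x_3,P)}w+\E.
\end{equation}

For the diffusion terms take $h=\xi^l$. By \eqref{speeds} we have $(1-w)\sqrt{\lambda_1}+w\sqrt{\lambda_2}=1+O(w\eps^2)$. Together with \eqref{d}, this yields
$$|h_Y|\le C(d+\eps^2),\qquad|h_X|+|h_1-h_3|\le C(d+\eps).$$
In particular $|\zeta\,q\cdot(h_1-h_3)|\le\eps\zeta^2+C_\theta\eps|q|^2$, and Step 3 gives
$$\frac{\Theta_2(\xi^l,w\zeta)}w\le-\zeta\,q\cdot\sigma_l(x_3)+C_\theta\eps\zeta^2+\E.$$
Choose $\omega_l=w\zeta$ with $\zeta=2c\,q\cdot\sigma_l(x_3)/\eps$. If $c>0$ is small enough in terms of $\theta$, then
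\begin{equation}\label{diff}
\frac1w\sum_l\Theta_2(\xi^l,\omega_l)\le-\frac c\eps\,|\sigma(x_3)^Tq|^2+\E.
\end{equation}
Proposition \ref{prop:NL} below gives the corresponding bound for the jumps, again for $c$ small in terms of $\theta$:
\begin{equation}\label{jump}
\frac1w\sum_i\pi_i\lambda_i\J_i\le-\frac c\eps\int_{B_\eps}|q\cdot j(x_3,z)|^2\mu(dz)+\E.
\end{equation}

5. \emph{Conclusion.} Let $\widetilde H=H(x_3,\cdot)+c\,Q_{1/\eps}(x_3,\cdot)$ and
$$G(s)=(1-s)\widetilde H(p_1)+s\widetilde H(p_2)-\widetilde H\big((1-s)p_1+sp_2\big).$$
The quadratic form contributes $c\,w(1-w)Q_{1/\eps}(x_3,q)$ to $G(w)$. Inserting \eqref{time}--\eqref{jump} into \eqref{JI}, we therefore get $\eps\eta+G(w)/w\le\E$.

For small $\eps$, assumption $(N)$ with $R=L$ shows that $G$ is concave on $[0,1]$ and $G(1/2)\ge\psi(|q|)$. As $G(0)=0$, we have $G(w)\ge2w\psi(|q|)$. Consequently
$$\eps\eta+2\psi(|q|)\le C\theta\eps+C_\theta\,\eps\,(|q|+\eps).$$
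Fix $\theta$ with $C\theta<\eta$ and let $\eps\to0$. The inequality first forces $\psi(|q|)\to0$, hence $q\to0$. Dividing it by $\eps$, we then obtain $\eta\le C\theta$, a contradiction.
\end{proof}

\subsection{Estimate of the Nonlocal Term}

We keep the notation of the preceding proof. Jumps which are not small are handled by a change of $w$ alone. For the small ones we also modify the jump sizes. This combination is an analytic counterpart of Bismut's variation of jump processes \cite{Bi}. Transport of L\'evy measures was brought into viscosity arguments in \cite{GMS}.

\begin{prop}\label{prop:NL}
Under either {\rm(a)} or {\rm(b)}, inequality \eqref{jump} holds for every $c>0$ which is small enough in terms of $\theta$.
\end{prop}

\begin{proof}
Write $j_i=j(x_i,z)$. Split the left side of \eqref{jump} as $\T^1+\T^2+\T^3$, according to the regions $|z|\ge1$, $\delta\le|z|<1$ and $|z|<\delta$. Let $\zeta_0=\lambda_2-1$, so that $|\zeta_0|\le\eps$.
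\smallskip

1. \emph{Large jumps.} Replacing $j_1$ and $j_2$ by $j_3$ changes $\sum\pi_i\lambda_i\Delta_i(j_i)$ by at most $Cw\,d\,\rho(z)$. The function $\varphi$ is invariant under a common translation of the $x_i$. So \eqref{max}, \eqref{speeds} and \eqref{Theta} give
$$\sum_i\pi_i\lambda_i\Delta_i(j_3)\le\Theta(0,w\zeta_0)+\chi_\alpha(x_3+j_3,t)-\chi_\alpha(x_3,t)\le C_\theta w\eps^3+C\min(1,\alpha|z|).$$
By $(A)$ and \eqref{alpha}, $\T^1\le\E$.
\smallskip

2. \emph{Intermediate jumps.} Take $h_i=j_i$ and $\zeta=\zeta_0$. Then $|h_X|+|h_Y|\le Cd|z|$ by \eqref{d}, and the same three relations give
$$\frac1w\sum_i\pi_i\lambda_ig_i(j_i)\le C\eps|q|+C_\theta\eps^3+\E\,|z|^2.$$
Since $\mu(B\setminus B_\delta)\le C_\theta$, we obtain $\T^2\le\E$.
\smallskip

3. \emph{Small jumps.} Define
$$\zeta(z)=\frac{2c}\eps\,(q\cdot j_3)\,1_{B_\eps}(z),\qquad J_1=1-\frac w{1-w}\zeta,\qquad J_2=1+\zeta.$$
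We take $c$ small enough to have $|\zeta|\le1/2$. Note that $\pi_iJ_i=\pi_i(w(1+\zeta))$ for $i=1,2$. Put $\nu_1=w$ and $\nu_2=1$.

We claim that there are functions $h_1(z)$, $h_2(z)$ and $\hat\zeta(z)\in[0,1/2]$ on $B_\delta$, with $\hat\zeta=0$ outside $B_\eps$ and $\int\hat\zeta^2d\mu\le4\int\zeta^2d\mu$, such that for $i=1,2$
\begin{gather}
|h_i-j_i|\le C\nu_i(\eps+\hat\zeta)|z|,\label{c1}\\
\lambda_i\int_{B_\delta}g_i(j_i)\,d\mu\le\int_{B_\delta}\Big(J_i\,g_i(h_i)+C\nu_i(\eps+\hat\zeta)|z|^2\Big)d\mu.\label{c2}
\end{gather}

In case (a), fix a direction $e$ and parametrize the segment $\{re:0<r<\delta\}$ by the mass
$$\tau=T(r)=\int_r^\delta k(s,e)s^{-1-\beta(e)}ds\in(0,\infty).$$
In this variable the radial part of $\mu$ is Lebesgue measure. The map $\tau_i(\tau)=\lambda_i^{-1}\int_0^\tau J_i$ is a bi-Lipschitz bijection of $(0,\infty)$. Set
$$r_i=T^{-1}(\tau_i(\tau)),\qquad h_i=j(x_i,r_ie),\qquad\hat\zeta=\Big|\frac1\tau\int_0^\tau\zeta\Big|.$$
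The change of variables formula, integrated against $\Sigma$, gives \eqref{c2} with no error term. The function $\hat\zeta$ vanishes for $r\ge\eps$, and its $L^2$ bound is Hardy's inequality. Finally $T(r)\le Cr^{-\beta(e)}\le Cr|T'(r)|$ by $(M)$. Hence
$$|\log(r_i/r)|\le C|\log(\tau_i/\tau)|\le C\nu_i(\eps+\hat\zeta),$$
and \eqref{c1} follows because $j$ is Lipschitz in $z$.

In case (b), the function $g_i(h)-K|h|^2$ is concave and vanishes at $0$. It is nonpositive, since $p_i$ is a supergradient of $u(\cdot,t_i)$ at $x_i$ for $i=1,2$. Thus, for every $\ell>0$,
$$\ell\,g_i(h)\le g_i\big(\min(1,\ell)h\big)+K|\ell-1|\,|h|^2.$$
We apply this with $\ell=\lambda_i/J_i$, for which $|\ell-1|\le C\nu_i(\eps+|\zeta|)$. The claim follows with $h_i=\min(1,\ell)j_i$ and $\hat\zeta=|\zeta|$.

Now let $h_3=j_3$. By \eqref{d} and \eqref{c1},
$$|h_X|+|h_Y|+|h_1-h_3|\le Z:=C(d+\eps+\hat\zeta)|z|.$$
We have $|\zeta\,q\cdot(h_1-h_3)|\le\eps\zeta^2+CZ^2/\eps$, and $Z\le C\eps$ wherever $\zeta\ne0$. So \eqref{max} and \eqref{Theta} give
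$$\frac1w\Big(\sum_{i=1,2}\pi_iJ_ig_i(h_i)-g_3(j_3)\Big)\le-\zeta\,q\cdot j_3+C_\theta\eps\zeta^2+\frac{CZ^2}{\theta\eps}.$$
Because $\hat\zeta$ is supported in $B_\eps$,
$$\frac{Z^2}{\theta\eps}+(\eps+\hat\zeta)|z|^2\le\Big(\E+\frac{C\eps}\theta\Big)|z|^2+C_\theta\eps\hat\zeta^2.$$
Integrating, and using \eqref{c2} and \eqref{delta}, we arrive at
\begin{align*}
\T^3&\le-\int\zeta\,q\cdot j_3\,d\mu+C_\theta\eps\int\zeta^2d\mu+\E\\
&=-\frac{2c-4C_\theta c^2}\eps\int_{B_\eps}|q\cdot j_3|^2d\mu+\E.
\end{align*}
The constants do not depend on $c$, so it suffices to take $4C_\theta c\le1$.
\end{proof}

\section{Large Time Behavior}\label{sec:LTB}

In this section the data and the solutions are $\mathbb Z^N$-periodic in $x$, and solutions are required to be bounded only on bounded time intervals. Lipschitz bounds come from the coercivity assumption
\begin{itemize}
\item[$(C)$] There are $m>1$ and $c_1,C_1>0$ such that, almost everywhere,
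$$D_pH^a\cdot p-H^a\ge c_1|p|^m-C_1,\qquad|D_xH^a|\le C_1(1+|p|^m).$$
\end{itemize}
For arbitrary L\'evy measures we use the regularity assumption
\begin{itemize}
\item[$(R)$] $D\sigma^a$ is Lipschitz, $D_xj^a(\cdot,z)$ is $\rho(z)$-Lipschitz, and $\rho\in L^2(\mu)$. For each $R$ there are $c_R,C_R>0$ such that $H^a(x,p)+C_R|x|^2-c_R|p|^2$ is convex on $\R^N\times B_R$.
\end{itemize}
The last requirement holds for $C^2$ Hamiltonians with $D^2_{pp}H^a>0$, with bounds uniform in $a$. It implies $(N)$.

\begin{theorem}[Large Time Behavior]\label{th:LTB}
Assume $(A)$ and $(C)$. Assume further either $(N)$ and $(M)$, or $(R)$. Then there is $\bar c\in\R$ with the following property. For every continuous periodic $u_0$, equation \eqref{eq} has a unique periodic solution with $u(\cdot,0)=u_0$, and
$$u(x,t)+\bar c\,t\longrightarrow v(x)\qquad\text{uniformly as }t\to\infty,$$
where $v$ is a periodic viscosity solution of $F[v]=\bar c$.
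\end{theorem}

The proof needs a comparison principle and two estimates. In all three we use Lemma \ref{lem:JI} with constant weights, a single time variable and $\omega_l=0$.

\begin{lemma}\label{lem:comp}
Let $u$ be a subsolution and $v$ a supersolution, semicontinuous up to $t=0$, with $u\le v$ at $t=0$. Suppose that one of them is Lipschitz in $x$, or that $H^a$ is Lipschitz in $x$ uniformly in $p$. Then $u\le v$.
\end{lemma}

\begin{proof}
Otherwise, for suitable $T,\kappa>0$ and all small $r$, the function
$$u(x,t)-v(y,t)-\frac{|x-y|^2}{2r}-\frac\kappa{T-t}$$
has a maximum with $0<t<T$. Moreover $s:=|x-y|^2/r\to0$ as $r\to0$. Lemma \ref{lem:JI} and \eqref{max} give
$$\frac\kappa{T^2}\le C|x-y|+Cs+\int_{B^c}\min\big(C,(1+\rho)^2s\big)\,d\mu.$$
The right side tends to $0$, a contradiction.
\end{proof}

\subsection{Lipschitz Estimate}

The next proof is a version of the weak Bernstein method. The preliminary bound on the oscillation follows an idea used in \cite{BLT}.

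\begin{prop}\label{prop:lip}
Assume $(A)$ and $(C)$. For each periodic $u_0\in C^2$ there is a solution with $u(\cdot,0)=u_0$ which is Lipschitz on $\R^N\times[0,\infty)$.
\end{prop}

\begin{proof}
Compose $H^a(x,\cdot)$ with the projection onto $\overline B_R$, where $R\ge\|Du_0\|_\infty$. For the modified equation, $u_0\pm Mt$ are barriers, with $M=\|F[u_0]\|_\infty$. Lemma \ref{lem:comp} and Perron's method give a continuous solution $u$ which is $M$-Lipschitz in $t$. It suffices to find a Lipschitz bound in $x$ that does not depend on $R$, for $R$ large.

Choose a smooth function $b(t)$ with $|b'|\le M$ such that $U=u-b(t)$ satisfies $0\le\min_xU(x,t)\le1$. Put $k=4C_1/c_1$ and $\ell_0=e^{k\sqrt N}$. Integrating $(C)$ along rays, we get
\begin{equation}\label{coer}
\frac{H^a(x,\ell p)}\ell-H^a(y,p)\ge\Big(\frac{c_1}2|p|^m-C\Big)\log\ell\qquad\text{if }\ \log\ell\ge\frac k2|x-y|.
\end{equation}
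For $T,\kappa>0$ consider, with $r>0$ as an additional variable,
$$W=U(x,t)-\ell(r)U(y,t)-\frac L2\Big(r+\frac{|x-y|^2}r\Big)-\frac\kappa{T-t}.$$
We claim that there is $L_0$, independent of $R$, $T$ and $\kappa$, such that $W\le0$ whenever $L_0\le L\le R/2$, in each of the following cases:
\begin{itemize}
\item[(i)] $\ell(r)=\ell_0$;
\item[(ii)] $\ell(r)=e^{kr}$ and $L\ge k\ell_0\sup U$.
\end{itemize}
Given the claim, let $\kappa\to0$ and take $r=|x-y|$. Case (i), with $y$ a minimum point of $U(\cdot,t)$, yields $U\le\ell_0+L_0\sqrt N$. Case (ii), with $L=\max\big(L_0,k\ell_0(\ell_0+L_0\sqrt N)\big)$, then shows that $u$ is $2L$-Lipschitz in $x$.

To prove the claim, suppose that $\sup W>0$, and take $L_0\ge\|Du_0\|_\infty$. The supremum is attained with $r>0$ and $0<t<T$, and $|x-y|\le\sqrt N$ by periodicity. The condition $W_r=0$ reads
$$\frac{|x-y|^2}{r^2}=1+\frac{2\ell'(r)U(y,t)}L.$$
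Hence $r\le|x-y|\le2r$, and $\ell=\ell(r)$ satisfies $e^{kr}\le\ell\le\ell_0$.

Freeze $r$ and apply Lemma \ref{lem:JI} with the weights $(1,-\ell)$. Here $p_1=\ell p_2=L(x-y)/r$, so that $L\le|p_1|\le2L\le R$. Also $\phi_t\ge-(\ell-1)M\ge-M\ell\log\ell$. By \eqref{coer}, for large $L$ the left side of \eqref{JI} is at least
$$kr\Big(\frac{c_1}2(L/\ell_0)^m-C-M\Big).$$
On the right side, the diffusion and the jumps with $|z|<1$ contribute at most $CL|x-y|^2/r\le CLr$.

For $|z|\ge1$, let $x'$ and $y'$ be the points reached after the jump. Translate $y'$ by an integer vector so that $r'=|x'-y'|\le\min\big(\sqrt N,2(1+\rho)r\big)$. In both cases $(\ell(r')-\ell)U\le Lr'$. Comparing the values of $W$ at $(x',y',t,r')$ and at $(x,y,t,r)$, we find
$$U(x',t)-\ell U(y',t)\le U(x,t)-\ell U(y,t)+2Lr'.$$
This also holds when $r'=0$, since the maximum is positive. So the large jumps contribute at most $CLr$ as well. As $m>1$, inequality \eqref{JI} fails for $L$ large.
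\end{proof}

\subsection{Semiconcavity Estimate}

We triple the variables as in \cite{IL}; see \cite{Mo} for nonlocal equations. Uniform convexity makes the bound independent of time.

\begin{prop}\label{prop:sc}
Assume $(A)$ and $(R)$. Let $u$ be a solution which is Lipschitz on $\R^N\times[0,\infty)$, with $u(\cdot,0)\in C^2$. Then $u(\cdot,t)-K|\cdot|^2$ is concave, with $K$ independent of $t$.
\end{prop}

\begin{proof}
Let $X=x_2-x_1$, $Y=\frac12(x_1+x_2)-x_3$ and $\Psi=(|X|^4+|Y|^2)^{1/2}$. It is enough to show that
$$W=\tfrac12u(x_1,t)+\tfrac12u(x_2,t)-u(x_3,t)-k\Psi-\frac\kappa{T-t}\le0$$
for some $k$ independent of $T$ and $\kappa$. For large $k$, a positive maximum must have $t>0$ and $\Psi>0$. At such a point
$$p_3=\frac{p_1+p_2}2=\frac{kY}\Psi,\qquad p_2-p_1=\frac{8k|X|^2X}\Psi.$$
The $p_i$ are bounded by the Lipschitz constant of $u$. For large $k$ this gives $|Y|\le\Psi/2$, hence $|X|^2\ge\Psi/2$ and $|p_2-p_1|^2\ge k^2\Psi$. By $(R)$, the left side of \eqref{JI} is at least $(c'k^2-C)\Psi$ for some $c'>0$.

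For all increments $(\xi,\upsilon)$ of $(X,Y)$ we have
\begin{gather*}
\Psi(X+\xi,Y+\upsilon)-\Psi-D\Psi\cdot(\xi,\upsilon)\le C\big(|\xi|^2+|\upsilon|^2/\Psi\big),\\
|D\Psi\cdot(\xi,\upsilon)|\le C\big(\Psi^{1/2}|\xi|+|\upsilon|\big).
\end{gather*}
Indeed, the scaling $(X,Y)\mapsto(sX,s^2Y)$ reduces these bounds to the case $\Psi=1$. The function $\Psi$ is smooth near that level set and grows at most quadratically.

By $(R)$, the jumps $j^a(x_i,z)$ produce increments with $|\xi|\le\rho\Psi^{1/2}$ and $|\upsilon|\le2\rho\Psi$. The same is true for the columns $\sigma^a_l(x_i)$, with a constant in place of $\rho$. So the right side of \eqref{JI} is at most $Ck\Psi$. This is impossible for large $k$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{th:LTB}]
1. Let $u_0\in C^2$, let $u$ be given by Proposition \ref{prop:lip}, and put $b(t)=u(0,t)$. By periodicity, $\|u(\cdot,s)-b(s)-u_0\|_\infty\le C$ for all $s$. Lemma \ref{lem:comp} then gives $|b(t+s)-b(t)-b(s)|\le C$. By the subadditive lemma, $b(t)+\bar c\,t$ is bounded for some $\bar c\in\R$. Hence $\tilde u=u+\bar c\,t$ is a bounded Lipschitz solution of the equation with Hamiltonians $H^a-\bar c$. By comparison, $\bar c$ does not depend on $u_0$.
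\smallskip

2. Along some sequence $t_n\to\infty$, the functions $\tilde u(\cdot,\cdot+t_n)$ converge locally uniformly to a bounded Lipschitz solution in $\R^N\times\R$. Under $(R)$, this limit is uniformly semiconcave by Proposition \ref{prop:sc}. Theorem \ref{th:LP} therefore applies under either set of assumptions, and the limit is a function $v(x)$ solving $F[v]=\bar c$. For $t\ge t_n$, comparison gives
$$\|\tilde u(\cdot,t)-v\|_\infty\le\|\tilde u(\cdot,t_n)-v\|_\infty,$$
and the right side tends to $0$.
\smallskip

3. Approximate a continuous $u_0$ uniformly by smooth data $u_0^n$. By Lemma \ref{lem:comp}, the solutions $u^n$ and their limits $v^n$ form Cauchy sequences in the supremum norm. Existence and convergence follow by stability. Any solution with datum $u_0$ stays within $\|u_0-u_0^n\|_\infty$ of $u^n$, which proves uniqueness.
\end{proof}

\begin{remark}
Assumption $(C)$ enters only through the Lipschitz bound. Under $(A)$, $(N)$ and $(M)$, Steps 1 and 2 prove convergence for every periodic solution which is Lipschitz on $\R^N\times[0,\infty)$. They may thus be combined with estimates of a different origin, such as those of \cite{BCCI1}.
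\end{remark}

\section{Examples}\label{sec:ex}

All the data in this section are periodic.

\subsection{Convergence Coming from Convexity}
Since $Q^a_\gamma$ is a nonnegative quadratic form, $(N)$ holds whenever each $H^a(x,\cdot)$ is strictly convex. The modulus $\psi$ exists by compactness.

\begin{example}\label{ex:1}
Equation \eqref{m1} with $f\in C^{1,1}$ satisfies $(A)$, $(C)$ and $(R)$, with $j(x,z)=z$ and $\rho=0$. Its solutions converge for \emph{every} L\'evy measure, including one-sided and purely atomic ones.

Strong comparison may fail here. Suppose that $\mu$ is carried by $\{z_N=0\}$ and that $f=2\pi^2\sin^2(2\pi x_N)$. Then $\pm\cos(2\pi x_N)$ are stationary solutions, and their difference attains its maximum without being constant.
\end{example}

\begin{example}
When $\mu=0$, assumption $(M)$ is void. Theorem \ref{th:LTB} then applies to all second order Bellman equations with Lipschitz coefficients and strictly convex Hamiltonians satisfying $(C)$. Equation \eqref{m2} with Lipschitz $f$ corresponds to $\mathcal A=\{|a|=1\}$ and $\sigma^a=\sqrt2\,a$.
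\end{example}

\subsection{Convergence Coming from both Convexity and Ellipticity}

\begin{example}
Let $j^a(x,z)=g^a(x)z$, where the matrices $g^a$ are Lipschitz. Let $\mu(dz)=|z|^{-N'-\beta}dz$ with $1<\beta<2$, on the whole space or on a half space. Then $(M)$ holds and, for $\gamma\ge1$,
$$Q^a_\gamma(x,p)\ge c_0\gamma^{\beta-1}\,\Gamma^a(x)p\cdot p,\qquad\Gamma^a=\sigma^a(\sigma^a)^T+g^a(g^a)^T.$$
Assume that $D^2_{pp}H^a$ is continuous in $(a,x,p)$ and that
$$D^2_{pp}H^a(x,p)\ \text{ is positive definite on }\ \ker\Gamma^a(x).$$
By compactness, for each $R$ there is $K$ such that $D^2_{pp}H^a+K\Gamma^a\ge K^{-1}I$ when $|p|\le R$. Hence $(N)$ holds. The kernel of $\Gamma^a$ may change its direction and its dimension with $x$ and $a$.

This covers \eqref{m3} with Lipschitz $f$. It also covers mixed equations
$$u_t+g_1(x)^\beta(-\Delta_{x'})^{\beta/2}u-g_2(x)^2\Delta_{x''}u+H(x,Du)=0,$$
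where $H$ is as above and satisfies $(C)$, and the Lipschitz coefficients $g_1,g_2\ge0$ are allowed to vanish. The Strong Maximum Principle of \cite{C} for such operators assumes both coefficients to be bounded away from zero.
\end{example}

\subsection{Failure of Convergence without Convexity}

\begin{example}
Take a single control and coefficients independent of $x$. Let $n\in\mathbb Z^N\setminus\{0\}$ satisfy $\sigma^Tn=0$ and $n\cdot j\equiv0$. If $H(sn)=s$ for $|s|\le1$, then
$$u(x,t)=\frac1{2\pi}\sin\big(2\pi(n\cdot x-t)\big)$$
is a bounded solution which does not converge. Such an $H$ can be convex and satisfy $(C)$. So strictness in the degenerate directions cannot simply be dropped from $(N)$.
\end{example}

\begin{remark}
We do not know whether Theorem \ref{th:LP} holds when neither (a) nor (b) is assumed. Isaacs equations, and operators which are not of L\'evy-It\^o form, are not treated here.
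\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:JI}]
1. Write $y_i=(x_i,t_i)$. Adding to $\phi$ the fourth power of the distance to the maximum point does not affect \eqref{JI}. So we may assume that the maximum is strict in a small closed ball $\mathcal B$, on which the weights keep their signs.

For $i<n$ let $u_i^\kappa$ be the sup-convolution of $u_i$ in space and time, with parameter $\kappa$. Let $u_n^\kappa$ be the inf-convolution of $u_n$. These functions are Lipschitz, and the function $W^\kappa$ built from them is semiconvex on $\mathcal B$.

We use Jensen's lemma and Aleksandrov's theorem \cite[Appendix]{CIL}. For small $\kappa$, they provide a linear function of slope at most $\kappa$ whose sum with $W^\kappa$ attains its maximum over $\mathcal B$ at an interior point $(y^\kappa,w^\kappa)$, with each $u_i^\kappa$ twice differentiable at $y_i^\kappa$. By Fubini's theorem, this is also true when there is a single time variable. Strictness and semicontinuity give
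$$(y^\kappa,w^\kappa)\to(y,w),\qquad u_i^\kappa(y_i^\kappa)\to u_i(y_i)\qquad\text{as }\kappa\to0.$$

Let $b_i^\kappa$, $p_i^\kappa$ and $X_i^\kappa$ be the time derivative, the gradient and the spatial Hessian of $u_i^\kappa$ at $y_i^\kappa$. Put $\pi_i^\kappa=\pi_i(w^\kappa)$. The first order conditions give $p_i^\kappa\to p_i$ and $\pi_i^\kappa b_i^\kappa\to\phi_{t_i}$. With a single time variable, the latter is replaced by $\sum\pi_i^\kappa b_i^\kappa\to\phi_t$. The second order condition in the direction $(\xi,\omega)$ gives
\begin{equation}\label{second}
\frac12\sum_i\pi_i^\kappa X_i^\kappa\xi_i\cdot\xi_i\le\frac12D^2_{(x,w)}\phi\,(\xi,\omega)\cdot(\xi,\omega)-\omega\sum_i\frac{d\pi_i}{dw}\,p_i^\kappa\cdot\xi_i.
\end{equation}
The right side converges to $\Theta_2(\xi,\omega)$, locally uniformly in $(\xi,\omega)$.
\smallskip

2. Let $\tilde y_i^\kappa=(\tilde x_i^\kappa,\tilde t_i^\kappa)$ be a point where the supremum or infimum defining $u_i^\kappa(y_i^\kappa)$ is attained. Then $\tilde y_i^\kappa\to y_i$. Define $\Delta_i^\kappa$ and $g_i^\kappa$ from $u_i^\kappa$ at $y_i^\kappa$, with slope $p_i^\kappa$. Define $\J_i^{a,\kappa}$ from these and from the jumps $j^a(\tilde x_i^\kappa,z)$.

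For $i<n$, the increments of $u_i$ at $\tilde y_i^\kappa$ are bounded above by those of $u_i^\kappa$ at $y_i^\kappa$. We may therefore test $u_i$ at $\tilde y_i^\kappa$ with the second order expansion of $u_i^\kappa$, plus a small positive quadratic term. Letting $\delta$ and this quadratic term tend to zero, we get
$$b_i^\kappa+H^a(\tilde x_i^\kappa,p_i^\kappa)-\tfrac12\tr\big(\sigma^a(\tilde x_i^\kappa)\sigma^a(\tilde x_i^\kappa)^TX_i^\kappa\big)-\J_i^{a,\kappa}\le0\qquad\text{for all }a.$$
In the same way, the reverse inequality holds for $i=n$ and some $a=a_\kappa$. Take $a=a_\kappa$ in all these inequalities, multiply the $i$-th by $\pi_i^\kappa\lambda_i$, and add. Along a subsequence, $a_\kappa$ converges to some $a$, which does not depend on the $\lambda_i$ or the $\omega_l$. The traces are bounded by \eqref{second}, with $\xi_i=\sqrt{\lambda_i}\,\sigma_l^{a_\kappa}(\tilde x_i^\kappa)$ and $\omega=\omega_l$.
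\smallskip

3. It remains to pass to the limit in the integrals. We have $\pi_i^\kappa g_i^\kappa(h)\le C|h|^2$ for all $h$, with $C$ independent of $\kappa$. For small $h$ this follows from maximality over $\mathcal B$, and for the other $h$ from the boundedness of $u_i$ and $p_i^\kappa$. The increments $\Delta_i^\kappa$ are uniformly bounded. By Step 1 and semicontinuity, $\limsup\pi_i^\kappa\Delta_i^\kappa(h^\kappa)\le\pi_i\Delta_i(h)$ whenever $h^\kappa\to h$. Fatou's lemma now gives
$$\limsup_{\kappa\to0}\pi_i^\kappa\J_i^{a_\kappa,\kappa}\le\pi_i\J_i^a,$$
and \eqref{JI} follows.
\end{proof}

\end{document}
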